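\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{The exact chargeability threshold for fractional Brownian sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

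\begin{abstract}
A function on $[0,1]^d$ is strongly chargeable if its rectangular increments are the fluxes of a continuous vector field. Bouafia and De Pauw proved that the fractional Brownian sheet has this property when $H_1+\dots+H_d>d-1$, and is not chargeable otherwise. We resolve the transition at every point of the critical hyperplane $H_1+\dots+H_d=d-1$, for every $d\geq2$. We find the exact order of growth of the Faber--Schauder partial sums, and a necessary and sufficient condition for a nonincreasing damping of the spectrum to restore chargeability. In particular, the damping $(\log|k|)^{-\beta}$ does so if and only if
\[
\beta>\max\Big\{\frac12,\ \frac14+\sum_{i=1}^d\Big(\frac34-H_i\Big)_+\Big\}.
\]
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is instructive to look first at the planar Brownian sheet. Its increment over a square of side $r$ has standard deviation $r$, which is the order of the perimeter. No single scale therefore forces the increments to be unbounded on sets of bounded perimeter. They are unbounded because the boundary of a set can be adjusted to the noise at each scale in turn, and the gains add up. With $N$ dyadic scales the total gain is of order $N^{3/4}$. This exponent goes back to the matching theorem of Leighton and Shor \cite{LS}; see also \cite{Tal}. For white noise it is due to Ding and Wirth \cite{DW}. Cheng, Otto and Palmieri \cite{COP}, building on \cite{OPW}, recently proved that a leading constant exists for polygonal sets. We show that for fractional sheets the scales add up at many different rates, and we determine all of them.

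Let $d\geq2$. Let $f$ be continuous on $[0,1]^d$ and vanish on the coordinate hyperplanes. Its rectangular increments define an additive function $\Delta_f$ on \emph{figures}, that is, on finite unions of rectangles. Following Bouafia and De Pauw \cite{BD}, we call $f$ \emph{chargeable} if $\Delta_f$ extends to an additive function on sets of finite perimeter that is continuous under convergence in measure with bounded perimeters. We call $f$ \emph{strongly chargeable} if $\Delta_f$ is the flux of a continuous vector field. The second property implies the first.

The main theorem of \cite{BD} concerns the fractional Brownian sheet $W^H$, $H\in(0,1)^d$. Almost surely, it is strongly chargeable if $\sum H_i>d-1$, and not chargeable otherwise. See also the recent survey \cite{Bou}. At the \emph{critical} parameters, where $\sum H_i=d-1$, increments over cubes again scale like perimeters. There are two natural ways to measure how far such a sheet is from being chargeable.

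The first is to truncate. Let $\|A\|$ denote the perimeter of $A$, and put
\[
\pi_Nf=\sum_K\frac{\Delta_f(K)}{|K|}\ind_K,\qquad
\Lambda_N(f)=\max_A\frac{|\Delta_f(A)|}{1+\|A\|}.
\]
Here $K$ ranges over the dyadic cubes of side $2^{-N}$, and $A$ over the unions of such cubes. The function $\pi_Nf$ is the sum of the first $N$ generations of the Faber--Schauder series of \cite{BD}. Convergence of that series in the norm $\|\cdot\|_*$ of $BV([0,1]^d)^*$ characterizes strong chargeability.

The second is to damp the high frequencies. Up to a constant factor, the spectral measure of $\partial_1\cdots\partial_dW^H$ is
\[
d\mu(k)=\prod_{i=1}^d|k_i|^{1-2H_i}\,dk.
\]
We consider Gaussian sheets whose spectral measure is comparable to $a(\log_2(2+|k|))^2\,d\mu(k)$, where $a$ is any positive nonincreasing function.

One function $R$ governs both problems. Put $\alpha_i=1-H_i$, so that $\sum\alpha_i=1$, and order the coordinates so that $\alpha_1\geq\dots\geq\alpha_d$. Write $\alpha(J)=\sum_{i\in J}\alpha_i$ and $L=L(N)=\log(1+N)$. Let $P_+$, $P_0$ and $I$ be the sets of indices for which $\alpha_i>\frac14$, $\alpha_i=\frac14$ and $\alpha_i<\frac14$, respectively. Set
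\[
\rho=\sum_{i=1}^d\big(\alpha_i-\tfrac14\big)_+,\qquad
\kappa=\max\big\{\tfrac12,\tfrac14+\rho\big\},\qquad m=\#P_0,
\]
and
\begin{equation}\label{eq:R}
R(N)=\begin{cases}
N^{1/2}&\text{if }\rho<1/4,\\
N^{\kappa}L^{m/4}&\text{if }\rho>1/4,\\
N^{1/2}L^{m/4}R_I(L)&\text{if }\rho=1/4.
\end{cases}
\end{equation}
In the last line, $R_\emptyset(N)=N^{1/2}$. For a nonempty $J\subset I$ with least element $i$,
\begin{equation}\label{eq:RJ}
R_J(N)=\begin{cases}
N^{\max\{\alpha_i,\,\alpha(J)/2\}}&\text{if }\alpha_i\neq\alpha(J)/2,\\
N^{\alpha_i}R_{J\setminus\{i\}}(L(N))&\text{if }\alpha_i=\alpha(J)/2.
\end{cases}
\end{equation}
For every $d\geq2$ and every critical $H$, we prove that:
\begin{itemize}
\item Almost surely, $\|\pi_NW^H\|_*\asymp\Lambda_N(W^H)\asymp R(N)$ for all large $N$, with deterministic constants (Theorem~\ref{thm:growth}).
\item The damped sheet is almost surely strongly chargeable if
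\[
\sum_{n\geq1}\frac1{R^{-1}(1/a(n))}<\infty,
\]
where $R^{-1}$ is the inverse function, and almost surely not chargeable otherwise (Theorem~\ref{thm:criterion}). For $a(n)=n^{-\beta}$ the condition is $\beta>\kappa$.
\end{itemize}
For comparison, the coefficient estimates of \cite[Section 6]{BD} give the upper bound $N^{3/2}$ and the sufficient condition $\beta>3/2$, whereas $\frac12\leq\kappa<1$. Here are some values of $R$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
H&\text{order of }R(N)\\ \hline
(1-h,h),\ \frac12\leq h<\frac34&N^{3/4}\\
(\frac14,\frac34)&N^{3/4}(\log N)^{1/4}\\
(1-h,h),\ \frac34<h<1&N^h\\
(\frac23,\frac23,\frac23)&(N\log N)^{1/2}\\
(\frac{d-1}d,\dots,\frac{d-1}d),\ d\geq4&N^{1/2}\\
(\frac12,\frac34,\frac78,\frac78)&N^{1/2}(\log N)^{3/8}(\log\log N)^{1/8}
\end{array}
\]
Arbitrarily many iterated logarithms occur as $d$ grows. The growth rate for $H=(\frac12,\frac12)$ is the known one recalled above. We do not identify leading constants.

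Our proofs work with vector fields rather than with sets. For the upper bounds we solve $\dive V=\xi$, where $\xi$ is the noise, one scale at a time. Nonlinear multiscale constructions of bounded solutions originate with Bourgain and Brezis \cite{BB}. In ours, the noise near $x$ is averaged over a cell whose shape is a Macbeath region \cite{Mac,ELR} of a convex function $F$ at the current value $V(x)$. These cells form a slowly varying metric in the sense of H\"ormander \cite[Section 1.4]{Hor}. If they are large enough, $F(V)$ increases by a bounded amount per scale on average. For the lower bounds we follow an arbitrary bounded solution along nested cells, on which another convex function of its mean value is forced to increase. That function has a property modelled on self-concordance \cite{NN}. In both directions the decisive quantity is the $\mu$-measure of the polar of a cell, and this is where $R$ comes from.

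\section{Notations}

Except in the final remark, $H$ is critical. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implicit in $\lesssim$ and $\asymp$, depend only on $H$ and on fixed constants in the hypotheses.

We write $Q_0=(0,1)^d$, and $\B$ for the closed Euclidean unit ball. A \emph{body} is a compact convex set $S=-S$ with nonempty interior. Its gauge, support function and polar are $|\cdot|_S$, $h_S$ and $S^\circ$. For a function $v$ and a signed measure $\nu$, we put $v_T=|T|^{-1}\int_Tv$ and $|\nu|_T=|\nu|(T)/|T|$.

For $J\subset\{1,\dots,d\}$, let $\mu_J$ be the measure $\prod_{i\in J}|k_i|^{2\alpha_i-1}dk_i$ on $\R^J$. Then
\begin{equation}\label{eq:hom}
\mu_J(sA)=s^{2\alpha(J)}\mu_J(A),\qquad\mu(sA)=s^2\mu(A)\qquad(s>0).
\end{equation}
The function $R$ is an increasing bijection of $(0,\infty)$. It satisfies $R(2N)\lesssim R(N)$, and $R(N)/\sqrt N$ is nondecreasing. In particular $R^{-1}(2s)\leq4R^{-1}(s)$.

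\section{Preliminaries on charges and Gaussian sheets}

\begin{Empty}[Charges]\label{e:charges}
The space $BV([0,1]^d)$ consists of the functions of bounded variation on $\R^d$ that vanish outside $[0,1]^d$, with norm $\|u\|_1+\|Du\|$. We identify $g\in L^d([0,1]^d)$ with the functional $u\mapsto\int gu$. Thus $\|\dive V\|_*\leq\|V\|_\infty$ for smooth $V$, and $\Lambda_N(f)\leq\|\pi_Nf\|_*$. We use two facts from \cite{BD}.
\begin{itemize}
\item If $\zeta$ belongs to the $\|\cdot\|_*$-closure of $L^d$, then $x\mapsto\zeta(\ind_{[0,x]})$ is continuous and strongly chargeable \cite[Proposition 3.6, Theorem 4.5 and 4.7]{BD}. Here $[0,x]=\prod_i[0,x_i]$.
\item The operator $E_N$ of averaging over the dyadic cubes of side $2^{-N}$ satisfies $\|DE_Nu\|\lesssim\|Du\|$ \cite[proof of Lemma 4.8]{BD}. Hence $\|E_Ng\|_*\lesssim\|g\|_*$.
\end{itemize}
Note also that $\pi_Nf=\partial_1\cdots\partial_df_N$, where $f_N$ is the piecewise multilinear interpolant of $f$ on the grid of mesh $2^{-N}$. The next lemma is a quantitative form of part of the representation of charges in \cite{DP}.
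\end{Empty}

\begin{Lemma}\label{lem:rep}
If $\Lambda_N(f)\leq\Lambda$, then $\pi_Nf=C\Lambda(\dive v+\nu)$ in $Q_0$, where $|v|\leq1$ and $\nu$ is a signed measure with $|\nu|(Q_0)\leq1$. If $f$ is chargeable, then $\partial_1\cdots\partial_df$ has such a representation for some finite $\Lambda$.
\end{Lemma}

\begin{proof}
Let $u\in C_c^\infty(Q_0)$. Writing $E_Nu$ as the integral of its level sets and using the coarea formula, we get
\begin{equation}\label{eq:rep}
\Big|\int u\,\pi_Nf\Big|\leq\Lambda\big(2\|u\|_\infty+\|DE_Nu\|\big)\leq C\Lambda\big(\|u\|_\infty+\|\nabla u\|_1\big).
\end{equation}
The Hahn--Banach theorem gives $v$ and $\nu$.

If $f$ is chargeable, then $\Delta_f$ is bounded on figures of perimeter at most $3$, by the compactness theorem in $BV$. Any figure $A$ can be cut by hyperplanes $x_1=\mathrm{const}$ into at most $1+\|A\|$ such figures: take consecutive maximal open slabs, each containing at most one unit of the area of $\partial A$. Therefore $\Lambda=\sup_N\Lambda_N(f)$ is finite. Since $f_N\to f$ uniformly, \eqref{eq:rep} passes to the limit.
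\end{proof}

\begin{Empty}[Gaussian sheets]
Let $\lambda\lesssim\mu$ be a symmetric measure. The \emph{noise} with spectral measure $\lambda$ is the centered Gaussian distribution $\xi$ on $\R^d$ with $\E\,\xi(\phi)^2=\int|\hat\phi|^2d\lambda$, where $\hat\phi(k)=\int e^{-ik\cdot x}\phi(x)\,dx$. The associated \emph{sheet} is $X_x=\xi(\ind_{[0,x]})$. By Kolmogorov's theorem we may take it H\"older continuous, and then $\partial_1\cdots\partial_dX=\xi$ in $Q_0$. The spectral representation of fractional Brownian motion shows that $W^H$ corresponds to a constant multiple of $\mu$. We freely use Gaussian concentration and the bounds of Dudley and Sudakov; see \cite{LT}.
\end{Empty}

\section{Cells and chains}

\begin{Empty}[Cells]
A \emph{cell} $T$ is the interior of $x+S$, where $S$ is a body. We simply write $T=x+S$, and $sT=x+sS$. The formula
\[
\dist(T,T')=\log\inf\{s\geq1:T\subset sT',\ T'\subset sT\}
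\]
defines an affine invariant metric on cells. If $\dist(T,T')\leq\frac14$, a comparison of support functions gives $\frac12T\subset T'\subset2T$.

Fix a maximal $\frac18$-separated set of cells, called the \emph{net}. A ball of radius $r$ contains at most $e^{C(1+r)}$ of its elements. Indeed, by John's theorem we may assume that the center of the ball is a cell comparable to $\B$. Every cell in the ball is then the image of a body lying between $\B$ and $\sqrt d\,\B$ under an affine map which, together with its inverse, has coefficients $O(e^r)$. These bodies form a compact family, and it suffices to know the coefficients up to $ce^{-r}$.

Let $\cD(T)$ be the set of $\phi\in C_c^\infty(T)$ such that $|\partial_{w_1}\cdots\partial_{w_j}\phi|\leq1/|T|$ for $0\leq j\leq d+1$ and $w_1,\dots,w_j\in S$. For a distribution $\zeta$, put
\[
[\zeta]_T=\sup_{\phi\in\cD(T)}|\zeta(\phi)|,\qquad\sigma(T)=\mu(S^\circ)^{1/2}.
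\]
By \eqref{eq:hom}, $\sigma(T')\leq e^{\dist(T,T')}\sigma(T)$. For $\phi\in\cD(T)$ we have $|\hat\phi|\leq\min(1,h_S^{-3})$. Hence, again by \eqref{eq:hom},
\begin{equation}\label{eq:cov}
\int|\hat\phi\,\hat\phi'|\,d\mu\lesssim\min\{\sigma(T),\sigma(T')\}^2
\qquad(\phi\in\cD(T),\ \phi'\in\cD(T')).
\end{equation}
\end{Empty}

\begin{Empty}[Chains]
An \emph{$(n,D)$-chain} is a sequence of cells $T_j=x_j+S_j$, $1\leq j\leq n$, such that
\[
S_{j+1}\subset\tfrac12S_j,\qquad\dist(Q_0,T_1)+\sum_{j<n}\dist(T_j,T_{j+1})\leq Dn.
\]
Along a chain, $\sigma(T_{j+1})\geq2\sigma(T_j)$.

For fixed $D\geq1$ there are at most $e^{Cn}$ \emph{representative} chains such that every $(n,D)$-chain is termwise within distance $\frac14$ of one of them. To see this, round each cell to the net and keep one chain for each rounded sequence. There are $e^{Cn}$ choices for the integer parts of the step lengths of a rounded sequence, and $e^{Cn}$ sequences for each choice.
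\end{Empty}

\begin{Lemma}\label{lem:up}
Fix $D\geq1$. Let $\xi$ have spectral measure $\lambda\leq\mu$, and put
\[
Z(T)=1+\sup_{T'}e^{-\dist(T,T')/20}\,\frac{[\xi]_{T'}}{\sigma(T')}.
\]
Outside an event of probability $e^{-n}$, every $(n,D)$-chain satisfies $\sum_jZ(T_j)^2\leq Cn$.
\end{Lemma}

\begin{proof}
Take affine coordinates in which $T$ is comparable to $\B$, and a fixed cutoff $\chi$ equal to $1$ on $T$. In these coordinates $[\xi]_T\lesssim\|\chi\xi\|_{H^{-2}}$. The second moment of the right side is at most a constant times $\int(1+h_S)^{-4}d\mu\lesssim\sigma(T)^2$. By concentration, $[\xi]_T/\sigma(T)$ is subgaussian, uniformly in $T$.

If $T^*$ is a nearest net cell to $T'$, then $[\xi]_{T'}\lesssim[\xi]_{2T^*}$. So the supremum of $[\xi]_{T'}/\sigma(T')$ over a ball of radius $r$ has $L^2$ norm $O(\sqrt{1+r})$. Thus $\E Z(T)^2\lesssim1$.

Fix a chain. The variable $(\sum_j(Z(T_j)-1)^2)^{1/2}$ has mean $O(\sqrt n)$. It is the supremum of the Gaussian variables $\sum_jc_jg_j$, where
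\[
\sum_jc_j^2\leq1,\qquad g_j=e^{-\dist(T_j,T_j')/20}\frac{\xi(\phi_j)}{\sigma(T_j')},\qquad\phi_j\in\cD(T_j').
\]
For $i\leq j$, \eqref{eq:cov} gives
\[
|\E g_ig_j|\lesssim e^{-(\dist(T_i,T_i')+\dist(T_j,T_j'))/20}\Big(\frac{\sigma(T_i')}{\sigma(T_j')}\Big)^{1/20}\leq2^{-(j-i)/20}.
\]
These variables therefore have bounded variance. Concentration and a union bound prove the claim for the representative chains. It follows for all chains, because
\begin{equation}\label{eq:Zlip}
Z(T)\leq e^{\dist(T,T')/20}Z(T').\qedhere
\end{equation}
\end{proof}

\begin{Lemma}\label{lem:low}
Fix $D\geq1$ and let $n$ be large. Suppose the spectral measure of $\xi$ is at least $\mu$ on $\{|k|\leq4^{Dn}\}$. Outside an event of probability $e^{-n}$, every $(n,D)$-chain satisfies $\sum_j[\xi]_{T_j}/\sigma(T_j)\geq cn$, where $c$ depends only on $H$ and $D$.
\end{Lemma}

\begin{proof}
For a representative chain, choose nonnegative $\phi_j\in\cD(\frac12T_j)$ with $\int\phi_j\geq c$, and put $g_j=\xi(\phi_j)/\sigma(T_j)$. On $S_j^\circ$ we have $|\hat\phi_j|\geq c$ and $|k|\leq4^{Dn}$.

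The covariance matrix of $g=(g_j)$ dominates the one computed with the restriction of $\mu$ to $\{|k|\leq4^{Dn}\}$. The latter has trace at least $cn$. By \eqref{eq:cov} its entries are $O(2^{-|i-j|})$, so its norm is bounded. Hence at least $cn$ eigenvalues are at least $c$.

For small $\varepsilon$, it follows that $g$ lies in any given Euclidean ball of radius $\varepsilon\sqrt n$ with probability at most $(C\varepsilon)^{cn}$. The set $\{\sum|g_j|\leq\varepsilon n\}$ is covered by $C^n$ such balls, centered on $\varepsilon\mathbb Z^n$. For $\varepsilon$ small enough, we can take a union bound over the representatives. Finally, $[\xi]_T/\sigma(T)\gtrsim|g_j|$ whenever $\dist(T,T_j)\leq\frac14$.
\end{proof}

\section{Two families of convex functions}

This section is deterministic. We begin by estimating the measure of a tube. For a nonempty set of indices $B$, put $\gamma_B=2\max_{i\in B}\alpha_i$.

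\begin{Lemma}\label{lem:tube}
Partition $J$ into blocks $B$, at most one of which is not a singleton. For each block, let $\cE_B\subset\R^B$ be a body, $p_B\in\R^B$ and $z_B=|p_B|_{\cE_B}$. Let $\Gamma_B\asymp\mu_B(\cE_B)$ for singletons. For the remaining block, if there is one, assume
\begin{equation}\label{eq:block}
\mu_B([-u,u]p_B+\cE_B)\lesssim\Gamma_B(1+uz_B)^{\gamma_B}\qquad(u\geq0).
\end{equation}
Put $p=(p_B)$, $\cE=\prod\cE_B$ and $z=\max z_B$. Then
\[
\mu_J([-u,u]p+\cE)\lesssim\Theta(u)\prod_B\Gamma_B,\qquad
\Theta(u)=1+z\int_0^u\prod_B(1+sz_B)^{\gamma_B-1}ds.
\]
If $\gamma_J\leq1$, then $\Theta(u)\lesssim\Theta(1)(1+u\min(1,z))^{\gamma_J}$ for $u\geq1$.
\end{Lemma}

\begin{proof}
If $uz\leq1$, the tube lies in $2\cE$. Otherwise each of its points belongs to $sp+2\cE$ for all $s$ in a subinterval of $[-u,u]$ of length $1/z$. Its measure is then at most $z\int_{-u}^u\prod_Bm_B(s)\,ds$, where $m_B(s)=\mu_B(sp_B+2\cE_B)$.

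For a singleton, $m_B(s)\asymp\Gamma_B(1+|s|z_B)^{\gamma_B-1}$. For the remaining block, a point belongs to $sp_B+2\cE_B$ for a set of $s\in[-s_0,s_0]$ of length at most $\min(2s_0,4/z_B)$. So \eqref{eq:block} gives
\[
\int_{-s_0}^{s_0}m_B\lesssim s_0\Gamma_B(1+s_0z_B)^{\gamma_B-1}.
\]
Summing over dyadic ranges of $|s|$ proves the first claim.

Suppose $\gamma_J\leq1$. The integrand in $\Theta$ is nonincreasing and at most $(1+sz)^{\gamma_J-1}$, which settles the case $z\leq1$. If $z\geq1$, its value at $s\geq1$ is at most $Cs^{\gamma_J-1}$ times its value at $1$.
\end{proof}

\begin{Proposition}\label{prop:F}
For large $N$ there are convex functions $F_N\colon\R^d\to[0,\infty)$, with $F_N(0)=0$, such that the following holds whenever $F_N(V)\leq N$.
\begin{itemize}
\item[(A)] $|V|\leq C$, and $F_{N'}(V)/N'\leq F_N(V)/N$ for all $N'\geq N$.
\item[(B)] For $1\leq t\leq N$, the body
\[
\cM(V,t)=\{w:F_N(V+w)\leq F_N(V)+t\text{ and }F_N(V-w)\leq F_N(V)+t\}
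\]
satisfies $N^{-C}\B\subset\cM(V,t)\subset C\B$ and $\mu(\cM(V,t)^\circ)\lesssim R(N)^2/t$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Step 1: the functions.} Let $\delta\in(0,\frac12)$ be a small constant, chosen in Step 4. The function
\[
\vartheta_N(y)=\Big(\frac yN\Big)^\delta+\frac{y^\delta}{1+y^\delta}+\frac{L(y)}{L(N)}
\]
is a concave increasing bijection of $[0,\infty)$. So $\varphi_N(V)=\vartheta_N^{-1}(|V|)$ is convex and $C^1$ on $\R$.

We define a finite decreasing sequence of index sets, starting from $J_0=\{1,\dots,d\}$. If $\rho=\frac14$ and $I\neq\emptyset$, the successor of $J_0$ is $I$. A later set $J$ with least element $i$ has successor $J\setminus\{i\}$ if $\#J\geq3$ and $\alpha_i=\alpha(J)/2$. In all other cases the sequence stops. Observe that
\begin{equation}\label{eq:alphaI}
\rho=\tfrac14\quad\Longrightarrow\quad\alpha(I)=\tfrac14\big(3-\#(P_+\cup P_0)\big)\in\{0,\tfrac14,\tfrac12\}.
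\end{equation}
Every set of the sequence thus has at least two elements. If $J$ is the last set, let $F_{J,N}(V)=\sum_{i\in J}\varphi_N(V_i)$. If $J$ has successor $J'$, let
\[
F_{J,N}(V)=\sum_{i\in J\setminus J'}\varphi_N(V_i)+\big(\exp F_{J',L(N)}(V_{J'})-1\big).
\]
The sets of variables of the summands are the \emph{blocks} of $J$. We take $F_N=F_{J_0,N}$.

By induction, $\{F_{J,N}\leq2N\}\subset C\B$. For $0\leq b\leq1$, the ratio $L(bN)/L(N)$ is nondecreasing in $N$, and hence so is $\vartheta_N(bN)$. The inequality $\varphi_N(V)\leq bN$ therefore persists when $N$ increases. So does the inequality $\exp F_{J',L(N)}-1\leq bN$, by induction, since it reads $F_{J',L(N)}/L(N)\leq L(bN)/L(N)$. This proves (A) and the outer inclusion in (B).

\smallskip
\emph{Step 2: an inductive claim.} We say that a body $\cE$ \emph{controls} a convex function $F$ at $(V,t)$ if
\[
F(V+w)-F(V)-\nabla F(V)\cdot w\leq Ct\,h_\cE(w)^2\qquad\text{whenever }h_\cE(w)\leq c.
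\]
With $p=\nabla F(V)/t$ and $F=F_N$, this implies $\cM(V,t)^\circ\subset C([-1,1]p+\cE)$.

Let $F=F_{J,N}$ and $F(V)\leq N$. We claim that there is a controlling body $\cE$ such that, with $z=|p|_\cE$,
\begin{equation}\label{eq:claim}
1+z\asymp\sqrt{1+F(V)/t},\qquad
\mu_J([-u,u]p+\cE)\lesssim\Gamma\,(1+u\min(1,z))^{\gamma_J}
\end{equation}
in each of the following situations:
\[
\begin{array}{llll}
J=J_0,&1\leq t\leq N,&u=1,&\Gamma=R(N)^2/t;\\
J\subset I,\ \alpha(J)\leq\frac14,&t=1,&u\geq1,&\Gamma=R_J(N)^2;\\
J=I,\ \alpha(J)=\frac12,&0<t\leq1,&u=1,&\Gamma=(N/t)^{1/2}.
\end{array}
\]
For $J_0$, the vector $p$ and the body $\cE$ constructed below lie in $N^C\B$, so the claim implies the rest of (B). We prove it by induction, starting from the last set. The case where $J$ has a successor $J'$ with $\alpha(J')=\frac12$ is postponed to Step 5.

\smallskip
\emph{Step 3: the blocks.} Let $F_B$ be the summand associated with the block $B$, and put
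\[
x_B=\sqrt{1+F_B(V_B)/t}\leq M:=\sqrt{1+N/t}.
\]
We find controlling bodies $\cE_B$ that satisfy the hypotheses of Lemma~\ref{lem:tube}, with $1+z_B\asymp x_B$ and $\Gamma_B=\theta_Bx_B^{2\alpha(B)}$.

First let $B=\{i\}$. Put $\omega(y)=y\vartheta_N'(y)$. Then
\[
\omega(y)\asymp y^\delta\quad(y\leq1),\qquad
\omega(y)\asymp(y/N)^\delta+y^{-\delta}+1/L\quad(y\geq1),
\]
and $y|\vartheta_N''|\leq2\vartheta_N'$. At a point where $\varphi_N=y$, we thus have $|\varphi_N'|=y/\omega(y)$ and $\varphi_N''\leq2y/\omega(y)^2$. The last expression is comparable to an increasing function of $y$.

Let $Y=tx_i^2=\varphi_N(V_i)+t$ and $\ell_i=1/\omega(Y)$. Within distance $c/\ell_i$ of $V_i$ we have $\varphi_N\leq2Y$, and so $\varphi_N''\lesssim t(\ell_ix_i)^2$. Hence $\cE_i=[-\ell_ix_i,\ell_ix_i]$ is controlling. The formula for $\varphi_N'$ gives $1+z_i\asymp x_i$. We take $\theta_i=\ell_i^{2\alpha_i}$, and note that
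\begin{equation}\label{eq:ell}
\ell_i\lesssim(M/x_i)^{2\delta}\quad(t>0),\qquad
\ell_i\lesssim\min\{L,\ t^\delta x_i^{2\delta}\}\quad(t\geq1).
\end{equation}

Next let $B=J'$, so that $t\geq1$. Write $G=F_{J',L}$ and $E=e^{G(V_B)}$. Then $G(V_B)\leq L$ and $x_B^2-1\leq E/t\leq x_B^2$. Let $\cE'$ and $z'$ be given by \eqref{eq:claim} for $G$ at $(V_B,1)$. Expanding the exponential to second order shows that
\[
\cE_B=x_B\big([-1,1]\nabla G+\cE'\big)
\]
controls $e^G-1$ at $(V_B,t)$. We have
\[
p_B=\frac Et\nabla G,\qquad z_B=\frac{E}{tx_B}\cdot\frac{z'}{1+z'}.
\]
If $x_B$ is large, then so is $G(V_B)$, and $z'\geq1$ by \eqref{eq:claim}. Hence $1+z_B\asymp x_B$. Moreover,
\[
[-u,u]p_B+\cE_B=x_B\big([-u',u']\nabla G+\cE'\big),\qquad u'=1+uE/(tx_B).
\]
So \eqref{eq:claim} for $G$ gives \eqref{eq:block}, with $\theta_B=R_{J'}(L)^2$.

The product $\cE=\prod\cE_B$ controls $F$ and satisfies the first part of \eqref{eq:claim}. By Lemma~\ref{lem:tube}, it remains to show that $\Theta(1)\prod\Gamma_B\lesssim\Gamma$.

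\smallskip
\emph{Step 4: the main estimate.} Put $\bar x=\max x_B$. A dyadic decomposition of the integral in $\Theta(1)$ gives
\begin{equation}\label{eq:sum}
\Theta(1)\prod_B\Gamma_B\lesssim\prod_B\theta_B\sum_yU(y),\qquad
U(y)=\frac{\bar x}y\prod_Bx_B^{2\alpha(B)}\max\Big(1,\frac{x_B}y\Big)^{\gamma_B-1},
\end{equation}
where $y$ runs over the powers of $2$ in $[1,\bar x]$. Let $\cB_s=\{B:\log x_B>s\}$ and $w_B=2\alpha(B)+\gamma_B-1$. Then $\log U(y)=\int_0^{\log M}f(s)\,ds$, where
\[
f(s)=\begin{cases}
\sum_{B\in\cB_s}2\alpha(B)&\text{if }s<\log y,\\
1+\sum_{B\in\cB_s}w_B&\text{if }\log y<s<\log\bar x,\\
0&\text{if }s>\log\bar x.
\end{cases}
\]
For a singleton, $w_i=4\alpha_i-1$. For the successor block, $w_{J'}<4\alpha(J')-1\leq0$, because $\#J'\geq2$. Therefore $f\leq f^*$, where
\[
f^*=4\kappa\quad\text{if }J=J_0,\qquad
f^*=\max\{2\alpha(J),4\alpha_i\}\quad\text{if }J\subset I\text{ and }i=\min J.
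\]
The possible values of $f$ form a finite set depending only on $H$. Let $\eta(y)$ be the length of $\{s\in[0,\log M]:f(s)<f^*\}$. Then
\[
U(y)\leq M^{f^*}e^{-c_1\eta(y)},
\]
with $c_1>0$ independent of $\delta$. We choose $\delta\leq c_1/8$, and also $\delta\leq\kappa-\frac12$ if $\kappa>\frac12$.

By \eqref{eq:ell}, if $\eta(y)\geq\log(M/x_j)$, then $\theta_j\lesssim e^{4\delta\alpha_j\eta(y)}$. If instead $\eta(y)\geq\log x_j$ and $t\geq1$, the same bound holds with an extra factor $t^{2\delta\alpha_j}$. In either case we call $j$ \emph{absorbed}. The absorbed indices together use up at most half of the decay $e^{-c_1\eta(y)}$. For the other singletons we use $\theta_j\lesssim L^{2\alpha_j}$. There are five cases.

\begin{enumerate}
\item \emph{$J=J_0$ and $\rho<\frac14$, or $J\subset I$ and $\alpha_i<\alpha(J)/2$.} Equality $f(s)=f^*$ requires that $s<\log y$ and that all blocks be in $\cB_s$. So $\eta(y)\geq\log(M/x_j)$ for all $j$, and $\eta(y)\geq\log(M/y)$. The right side of \eqref{eq:sum} is $O(M^{2\alpha(J)})$. This holds for every $t>0$, and covers the third situation of the claim.

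\item \emph{$J=J_0$ and $\rho>\frac14$.} Equality requires $s>\log y$ and $P_+\subset\cB_s\subset P_+\cup P_0$. So $P_+$ and $I$ are absorbed, and $\eta(y)\geq\log y$. We obtain $M^{4\kappa}t^{2\delta}L^{m/2}\lesssim R(N)^2/t$. If $J\subset I$ and $\alpha_i>\alpha(J)/2$, the same argument, with $\{i\}$ and $\emptyset$ in place of $P_+$ and $P_0$, gives $N^{2\alpha_i}$.

\item \emph{$J=J_0$, $\rho=\frac14$ and $I=\emptyset$.} Equality requires $P_+\subset\cB_s$, so $P_+$ is absorbed. There are $O(L)$ values of $y$, and we obtain $M^2L^{m/2+1}$.

\item \emph{$J$ has a successor $J'$, with $\alpha(J')\leq\frac14$.} Equality requires $J'\in\cB_s$ when $s<\log y$, and $J'\notin\cB_s$ when $s>\log y$. So $\eta(y)\geq|\log(x_{J'}/y)|$. If $J=J_0$, equality also requires $P_+\subset\cB_s$, and we obtain $M^2L^{m/2}R_I(L)^2$. If $J\subset I$, it requires $i\in\cB_s$, and we obtain $N^{2\alpha_i}R_{J'}(L)^2$.

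\item \emph{$J=\{i,j\}\subset I$ and $\alpha_i=\alpha_j$.} By symmetry assume $x_i\geq x_j$. As in (4), $i$ is absorbed and $\eta(y)\geq|\log(x_j/y)|$. We obtain $N^{2\alpha_i}L^{2\alpha_j}$.
\end{enumerate}
By \eqref{eq:R} and \eqref{eq:RJ}, each of these bounds is $O(\Gamma)$.

\smallskip
\emph{Step 5: the remaining case.} Here $J=J_0$, $\alpha_1=\frac12$, $I=\{2,\dots,d\}$ and $R(N)^2=NL^{1/2}$. Keep the notation $G$, $E$ and $\cE_1$ from Step 3, and write $x=x_I$. This time, let $\cE'$ be given by \eqref{eq:claim} for $G$ at $(V_I,x^{-2})$. Expanding the exponential shows that $\cE_I=[-x,x]\nabla G+\cE'$ controls $e^G-1$ at $(V_I,t)$.

If $x$ is large, then $G(V_I)\geq1$, and \eqref{eq:claim} gives $|x\nabla G|_{\cE'}\gtrsim1$. As before, it follows that $1+z_I\asymp x$.

Consider the tube $[-1,1]p+\cE_1\times\cE_I$. Its projection on $\R^I$ lies in $2([-x^2,x^2]\nabla G+\cE')$, which has $\mu_I$-measure $O(xL^{1/2})$. A point of this projection determines the parameter along $p$ up to $C/(1+z_I)$. The fibers thus have length $O(\ell_1x_1(1+x_1/x))$. Since $\mu_{\{1\}}$ is Lebesgue measure, \eqref{eq:ell} shows that the tube has measure
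\[
\lesssim L^{1/2}\ell_1x_1(x+x_1)\lesssim L^{1/2}M^2\lesssim R(N)^2/t.\qedhere
\]
\end{proof}

\begin{Empty}[Regular convex functions]\label{e:regular}
For a smooth convex function $G\geq0$ on $\B$, put
\[
|y|_V=\langle D^2G(V)y,y\rangle^{1/2},\qquad\|y\|_V=|\nabla G(V)\cdot y|+|y|_V.
\]
These are the support functions of $\cE_G(V)=D^2G(V)^{1/2}\B$ and of
\[
\cT_G(V)=[-1,1]\nabla G(V)+\cE_G(V).
\]
We call $G$ \emph{regular} if $D^2G\geq\mathrm{Id}$, and $|\cdot|_{V'}\asymp|\cdot|_V$ whenever $|V'-V|_V\leq1$. Integrating the Hessian, we then also get $\|\cdot\|_{V'}\asymp\|\cdot\|_V$.

Sums of regular functions of disjoint groups of variables are regular. If $G$ is regular, so is $e^G$, and $\cE_{e^G}$ is comparable to $e^{G/2}\cT_G$. This follows from $D^2e^G=e^G(D^2G+\nabla G\otimes\nabla G)$, because $G$ changes by $O(1)$ when $\|V'-V\|_V\leq2$ and $|V'-V|_V\leq1$.
\end{Empty}

\begin{Proposition}\label{prop:G}
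For large $N$ there are uniformly regular functions $G_N$ on $\B$ such that, for every $V\in\B$,
\[
\cT_{G_N}(V)\subset N^C\B,\qquad\mu(\cT_{G_N}(V))\gtrsim R(N)^2.
\]
Moreover, $|G_N/N-G_\infty|\lesssim N^{-1/2}$ for a fixed bounded convex function $G_\infty$.
\end{Proposition}

\begin{proof}
If $\rho<\frac14$, take $G_N=N|V|^2$ and use \eqref{eq:hom}. Assume from now on that $\rho\geq\frac14$.

For nonempty $J\subset I$ with $i=\min J$, define on the unit ball of $\R^J$
\[
G_{J,N}=\begin{cases}
N|V|^2&\text{if }\alpha_i<\alpha(J)/2,\\
N(1+V_i)+|V|^2&\text{if }\alpha_i>\alpha(J)/2,\\
N(1+V_i)+V_i^2+\exp G_{J\setminus\{i\},cL}&\text{if }\alpha_i=\alpha(J)/2.
\end{cases}
\]
Here and below, $c$ is so small that the exponential is at most $N^{1/9}$. These functions are regular and $O(N)$. We claim that $\mu_J(\cT_{G_{J,N}})\gtrsim R_J(N)^2$ everywhere.

In the first case, the tube contains $\sqrt N\,\B$. In the second, it contains a fixed multiple of $[-N,N]\times[-1,1]^{J\setminus\{i\}}$. In the third, write $G'=G_{J\setminus\{i\},cL}$ and $E=e^{G'}$. The tube contains a fixed multiple of $\{0\}\times\sqrt E\,\cT_{G'}$, and also the vector
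\[
E^{-1/2}\nabla G_{J,N}=\big((N+2V_i)E^{-1/2},\sqrt E\,\nabla G'\big).
\]
It therefore contains a fixed multiple of $[-NE^{-1/2},NE^{-1/2}]\times\sqrt E\,\cT_{G'}$. In the measure of this set the powers of $E$ cancel, and the claim follows by induction.

Now put
\[
G_N(V)=N(1+V_1)+V_1^2+\sum_{i\in P_+\setminus\{1\}}NV_i^2+\sum_{i\in P_0}N^{(2+V_i)/8}+g(V_I),
\]
where $g=|V_I|^2$ if $\rho>\frac14$, and $g=\exp G_{I,cL}$ if $\rho=\frac14$. The last term is omitted if $I=\emptyset$. Only the lower bound on the measure needs proof.

Consider the slice of $\cT_{G_N}(V)$ at $k_1=s\,\partial_1G_N(V)$, for $N^{-1/16}\leq s\leq1$. It contains the product of the following sets.
\begin{itemize}
\item For $i\in P_+\setminus\{1\}$, an interval of length $c\sqrt N$ inside $[-CsN,CsN]$. As $\alpha_i\leq\frac12$, its measure is at least $cs^{2\alpha_i-1}N^{2\alpha_i-1/2}$.
\item For $i\in P_0$, with $E_i=N^{(2+V_i)/8}\geq N^{1/8}$, an interval of length $cL\sqrt{E_i}$ inside $[-CsLE_i,CsLE_i]$. Its measure is at least $cs^{-1/2}L^{1/2}$.
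\item The set $s\nabla g+c\,\cE_g$.
\end{itemize}
With $P=P_+\cup P_0$, we deduce that
\[
\mu(\cT_{G_N}(V))\gtrsim N^{1/2+2\rho}L^{m/2}\int_{N^{-1/16}}^1s^{2\alpha(P)-\#P}\mu_I(s\nabla g+c\,\cE_g)\,ds,
\]
where the last factor is $1$ if $I=\emptyset$. If $\rho>\frac14$, small constant values of $s$ show that the integral is at least $c$.

If $\rho=\frac14$, the power of $s$ is $2\alpha(I)-1$, by \eqref{eq:alphaI}. For $I=\emptyset$ the integral is then of order $L$. Otherwise let $E=g(V_I)\leq N^{1/9}$. When $s$ is comparable to a small multiple of $E^{-1/2}$, the set $s\nabla g+c\,\cE_g$ contains $c'\sqrt E\,\cT_{G_{I,cL}}$. These values of $s$ contribute at least $cE^{-\alpha(I)}E^{\alpha(I)}R_I(L)^2$.
\end{proof}

\section{Construction of bounded vector fields}

\begin{Empty}[Stability of Macbeath regions]\label{e:mac}
Let $\cM(V,t)$ be as in Proposition~\ref{prop:F}. By convexity, $\cM(V,t)\subset\cM(V,2t)\subset2\cM(V,t)$. We also need a version of a classical lemma of \cite{ELR}:
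\begin{equation}\label{eq:mac}
w\in\tfrac12\cM(V,t)\quad\Longrightarrow\quad\tfrac13\cM(V,t)\subset\cM(V+w,t)\subset2\cM(V,t).
\end{equation}
Indeed, $|F_N(V\pm w)-F_N(V)|\leq t/2$. If $y\in\frac12\cM(V,t)$, then $F_N(V+w\pm y)\leq F_N(V+w)+\frac32t$, which gives the first inclusion. For the second, write $V\pm\frac y2$ as the midpoint of $V+w\pm y$ and $V-w$.
\end{Empty}

\begin{Empty}[Partitions of unity]\label{e:part}
Consider cells $T(x)=x+S(x)$, $x\in\R^d$, whose inradii are bounded below and whose diameters are bounded above. We call the family \emph{slowly varying} if $\frac16S(x)\subset S(y)\subset6S(x)$ for $y\in T(x)$.

As in \cite[Section 1.4]{Hor}, choose a maximal family of points $x_q$ such that the cells $\frac1{600}T(x_q)$ are disjoint, and put $T_q=T(x_q)$. The cells $\frac1{16}T_q$ cover $\R^d$. A comparison of volumes shows that the $T_q$ have bounded overlap. Hence there is a partition of unity $\chi_q\in C|T_q|\cD(T_q)$, with $\chi_q$ supported in $\frac18T_q$. We also fix probability densities $\phi_q\in C\cD(T_q)$ supported in $\frac18T_q$. We call $\sum_q\xi(\chi_q)\phi_q$ the \emph{approximation} of $\xi$ associated with the family.
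\end{Empty}

\begin{Proposition}\label{prop:construct}
There are $c_0,C_0>0$ with the following property. Let $n$ be large and $C_0n\leq N\leq n^2$. Let $\xi$ be a noise whose spectral measure is at most $c_0^2R(N)^{-2}\mu$ and is carried by $\{2^n\leq|k|<4^n\}$. Outside an event of probability $Ce^{-n}$, for every smooth $V\colon\R^d\to\R^d$ with
\[
\Lip V\leq2^{n/5},\qquad\sup F_N(V)\leq N-C_0n,
\]
there is a smooth $V'\colon\R^d\to\R^d$ such that
\[
\Lip V'\leq2^{7n},\quad\sup F_N(V')\leq\sup F_N(V)+C_0n,\quad\|\xi-\dive(V'-V)\|_*\leq2^{-n/5}.
\]
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:up} to $R(N)\xi/c_0$, with $D=8$. Let $Z$ be the corresponding function and $\bar t=C_1n$ the resulting bound. We take $C_0=3C_1$.

The smooth stationary fields $\xi$ and $\Delta^{-1}\xi$ have standard deviations $O(4^n)$ and $O(2^{-n})$, and their frequencies are at most $4^n$. By Dudley's bound and concentration, outside an event of probability $Ce^{-n}$,
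\begin{equation}\label{eq:crude}
|\xi|\leq2^{3n},\qquad|\Delta^{-1}\xi|\leq2^{-3n/4}\qquad\text{on }[-1,2]^d.
\end{equation}
The rest of the proof is deterministic.

\smallskip
\emph{The scheme.} Put $r_j=72^{1-j}2^{-n/4}$, $V_0=V_1=V$ and $t_1=\bar t$. For $1\leq j\leq n$ we shall have
\begin{gather*}
\cM_j(x)=\cM(V_{j-1}(x),t_j(x)),\qquad S_j(x)=r_j\cM_j(x),\qquad T_j(x)=x+S_j(x),\\
t_{j+1}(x)=\min\{\bar t,\ 2^{-j}\bar t+Z(T_j(x))^2\}.
\end{gather*}
Write $|\cdot|_{j,x}$ for the gauge of $\cM_j(x)$. We construct smooth fields $V_j$, equal to $V$ outside $[-1,2]^d$, such that for all $x$ and all $y\in T_j(x)$:
\begin{itemize}
\item[(a)] $|V_{j-1}(y)-V_{j-1}(x)|_{j,x}\leq|y-x|_{j,x}/(2r_j)$;
\item[(b)] $t_j(y)/t_j(x)$ and $t_{j+1}(x)/t_j(x)$ lie in $[\frac12,2]$;
\item[(c)] $b_j=V_j-V_{j-1}$ satisfies $|b_j(x)|_{j,x}\leq\frac12$ and $|b_j(y)-b_j(x)|_{j,x}\leq|y-x|_{j,x}/(2r_j)$.
\end{itemize}
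For $j=1$, (b) and (c) are clear. Property (a) follows from the bound on $\Lip V$ and the inclusions in Proposition~\ref{prop:F}(B).

Assume (a)--(c) up to rank $j$. By (a), (b) and \ref{e:mac}, the family $T_j$ is slowly varying. By (b), (c) and \ref{e:mac},
\begin{equation}\label{eq:next}
\tfrac16\cM_j(x)\subset\cM_{j+1}(x)\subset6\cM_j(x),\qquad
\tfrac1{432}S_j(x)\subset S_{j+1}(x)\subset\tfrac1{12}S_j(x).
\end{equation}
For $x\in[-1,2]^d$ we have $\dist(Q_0,T_1(x))\leq n$. The cells $T_i(x)$ constructed so far can thus be completed to an $(n,8)$-chain by repeated halving. Therefore
\begin{equation}\label{eq:budget}
\sum_iZ(T_i(x))^2\leq\bar t,\qquad\sum_it_i(x)\leq3\bar t,\qquad Z(T_j(x))^2\leq t_{j+1}(x)\leq2t_j(x).
\end{equation}
By (c), $F_N(V_i)\leq F_N(V_{i-1})+t_i$. Hence $F_N(V_j)\leq F_N(V)+C_0n\leq N$ everywhere, and Proposition~\ref{prop:F}(B) remains applicable.

Let $j<n$. Adding the Lipschitz bounds in (a) and (c) and using \eqref{eq:next}, we get (a) at rank $j+1$, since $36/r_j=1/(2r_{j+1})$. For $y\in T_j(x)$, both $T_j(y)$ and $T_{j+1}(x)$ are within distance $\log432$ of $T_j(x)$. As $432^{1/10}<2$, \eqref{eq:Zlip} gives (b) at rank $j+1$. In particular, $T_{j+1}$ is slowly varying.

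\smallskip
\emph{The next increment.} Let $(T_q,\chi_q,\phi_q)$ and $(T'_{q'},\chi'_{q'},\phi'_{q'})$ be given by \ref{e:part} for the families $T_j$ and $T_{j+1}$. The associated approximations satisfy
\[
\xi_{j+1}-\xi_j=\sum_{q,q'}\xi(\chi_q\chi'_{q'})(\phi'_{q'}-\phi_q).
\]
Suppose $\chi_q\chi'_{q'}\neq0$ at a point $z$. Then $S_{j+1}(x'_{q'})\subset6S_{j+1}(z)\subset3S_j(x_q)$, so $\frac18T'_{q'}\subset\frac78T_q$. The two cells are at bounded distance, and there are boundedly many such $q'$ for each $q$.

Use Bogovski\u\i's formula in affine coordinates in which $T_q$ is comparable to $\B$. It gives a smooth field $\beta_{qq'}$, supported in $T_q$, with $\dive\beta_{qq'}=\phi'_{q'}-\phi_q$. This field, and its first derivatives along vectors of $S_j(x_q)$, take values in $C|T_q|^{-1}S_j(x_q)$. Define
\[
b_{j+1}=\sum\xi(\chi_q\chi'_{q'})\beta_{qq'},
\]
where the sum is restricted to those $q$ for which $T_q$ meets $[0,1]^d$. Then $\dive b_{j+1}=\xi_{j+1}-\xi_j$ on $[0,1]^d$.

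We have $\chi_q\chi'_{q'}\in C|T_q|\cD(T_q)$. By \eqref{eq:budget} and Proposition~\ref{prop:F}(B),
\[
\frac{|\xi(\chi_q\chi'_{q'})|}{|T_q|}\lesssim\frac{c_0}{R(N)}Z(T_q)\sigma(T_q)
\lesssim\frac{c_0}{R(N)}\sqrt{t_j(x_q)}\;\frac{R(N)}{r_j\sqrt{t_j(x_q)}}=\frac{c_0}{r_j}.
\]
By bounded overlap, slow variation and \eqref{eq:next}, both bounds in (c) hold at rank $j+1$ with $Cc_0$ in place of $\frac12$. A small $c_0$ closes the induction.

\smallskip
\emph{Conclusion.} Take $V'=V_n$. The bound on $F_N(V')$ was proved above. By (a) and (c), $\Lip V'\lesssim N^C/r_n$, which is less than $2^{7n}$ for large $n$. On $[0,1]^d$,
\[
\xi-\dive(V'-V)=\xi_1+(\xi-\xi_n).
\]
Integrating by parts twice and using \eqref{eq:crude}, we get $|\xi_1|\lesssim2^{-3n/4}N^Cr_1^{-2}=N^C2^{-n/4}$ there. For $u\in BV([0,1]^d)$, the Poincar\'e inequality on the convex cells of rank $n$ gives
\[
\Big|\int(\xi-\xi_n)u\Big|=\Big|\sum_q\int\xi\chi_q\Big(u-\int\phi_qu\Big)\Big|\lesssim2^{3n}r_n\|Du\|.
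\]
Since $r_n\leq2^{-6n}$, the proof is complete.
\end{proof}

\section{An obstruction to chargeability}

In this section $\zeta=\dive v+\nu$ in $Q_0$, where $v$ is measurable with $|v|\leq1$ and $\nu$ is a finite signed measure.

\begin{Lemma}\label{lem:select}
Let $T=x+S\subset Q_0$ be a cell, $\Pi$ a parallelepiped centered at $0$, and $K=\dist(T,x+\Pi)$. Let $g\leq2/|T|$ be a probability density on $T$ that is $1/|T|$-Lipschitz on $T$ for $|\cdot|_S$. For every affine function $\tau$ and every $r>0$, there is a translate $T'\subset T$ of some $2^{-k}\Pi$, $k\geq0$, such that
\[
\tau(v_{T'})-r|\nu|_{T'}\geq\tau\Big(\int_T gv\Big)-2r|\nu|_T+\dist(T,T')-C(1+K).
\]
\end{Lemma}

\begin{proof}
Extend $g$ by zero. Take nested tilings of $\R^d$ by translates of $2^{-k}\Pi$. On each open tile of generation $k$, let $g_k$ be the infimum of $g$ over that tile. Since $\Pi\subset e^KS$, the Lipschitz bound and the volume of a boundary layer of $T$ give $\int(g-g_k)\lesssim2^{-k}e^K$.

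The series $g_0+\sum_k(g_k-g_{k-1})$ thus writes $g$, almost everywhere, as a convex combination $\sum_ic_i\ind_{T_i}/|T_i|$ over open tiles $T_i\subset T$. This combination is at most $g$ at every point. A tile $T_i$ of generation $k$ has $\dist(T,T_i)\leq K+k+1$. Consequently,
\[
\sum_ic_iv_{T_i}=\int_Tgv,\qquad\sum_ic_i|\nu|_{T_i}\leq2|\nu|_T,\qquad\sum_ic_i\dist(T,T_i)\lesssim1+K.
\]
One of the $T_i$ therefore satisfies the conclusion.
\end{proof}

\begin{Proposition}\label{prop:obstruct}
There is $D\geq1$ with the following property. Let $n$ and $N$ be large, with $N\leq n^2$. Assume that every $(n,D)$-chain of cells contained in $Q_0$ satisfies
\begin{equation}\label{eq:noisy}
R(N)\sum_{j=1}^n\frac{[\zeta]_{T_j}}{\sigma(T_j)}\geq Dn.
\end{equation}
Then each open cube $Q\subset Q_0$ of side $2^{-n}$ contains an open cube $Q'$ of side $2^{-n'}$, for some integer $n'\geq2n$, such that
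\[
G_N(v_{Q'})-2^{-n'}|\nu|_{Q'}\geq G_N(v_Q)-2^{-n}|\nu|_Q+\tfrac13(n'-n).
\]
\end{Proposition}

\begin{proof}
We use the notation of \ref{e:regular} for $G=G_N$. Let $\tau_V(w)=G(V)+\nabla G(V)\cdot(w-V)$, so that $\tau_V\leq G$ on $\B$.

Given $V,w\in\B$, there is $V'\in[V,w]$ with $|V'-V|_V\leq1$ and
\begin{equation}\label{eq:tangent}
\tau_{V'}(w)\geq\tau_V(w)+c|w-V|_V-C.
\end{equation}
If $b=|w-V|_V\leq1$, take $V'=V$. Otherwise, the derivative of $s\mapsto\tau_{V+s(w-V)}(w)$ is at least $c(1-s)b^2$ on $[0,1/b]$, by regularity, and we integrate.

Now suppose $w\pm y\in\B$. Averaging \eqref{eq:tangent} over these two points shows that one of them gives a gain $c|y|_V-C$ over $\tau_V(w)$. The choice $V'=V$, with the favorable sign, gives a gain $|\nabla G(V)\cdot y|$. So there are a sign and a point $V'\in\B$, with $|V'-V|_V\leq1$, such that
\begin{equation}\label{eq:gain}
\tau_{V'}(w\pm y)\geq\tau_V(w)+c\|y\|_V-C.
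\end{equation}

A \emph{state} is a triple $(T,V,r)$, where $T=x+S\subset Q$ is a parallelepiped, $V\in\B$, and
\begin{equation}\label{eq:state}
r\,\cT_G(V)^\circ\subset S\subset dr\,\cT_G(V)^\circ.
\end{equation}
For any $V$ and $r$, Auerbach's lemma provides a parallelepiped $S$ satisfying \eqref{eq:state}. The \emph{value} of a state is $Y=\tau_V(v_T)-r|\nu|_T$. We show that each state has a successor $(T',V',r')$, with $T'\subset T$, $S'\subset\frac12S$, $r'\leq r/4$ and
\begin{equation}\label{eq:step}
Y'\geq Y+\dist(T,T')+cR(N)\frac{[\zeta]_T}{\sigma(T)}-C.
\end{equation}

Choose $\phi\in\cD(T)$ with $|\zeta(\phi)|\geq\frac12[\zeta]_T$. Write $S=\sum_i[-1,1]e_i$, and compute the divergence in the basis $(e_i)$. For one of the vectors $y=\int v\,\partial_{e_i}\phi$ we get
\[
|\zeta(\phi)|\leq d\,|y|_S+|\nu|_T\leq d\,\|y\|_V/r+|\nu|_T.
\]
Also $r\sigma(T)\gtrsim R(N)$, by \eqref{eq:state} and Proposition~\ref{prop:G}. Therefore
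\begin{equation}\label{eq:y}
\|y\|_V+r|\nu|_T\gtrsim R(N)[\zeta]_T/\sigma(T).
\end{equation}
Both functions $g=|T|^{-1}\pm\partial_{e_i}\phi$ satisfy the hypotheses of Lemma~\ref{lem:select}, and $\int_Tgv=v_T\pm y\in\B$. Choose the sign and $V'$ by \eqref{eq:gain}.

The norms $\|\cdot\|_V$ and $\|\cdot\|_{V'}$ are comparable. So, for a small constant $\varepsilon\leq\frac14$, a parallelepiped $\Pi$ satisfying \eqref{eq:state} for $(V',\varepsilon r)$ lies between $cS$ and $\frac12S$. Apply Lemma~\ref{lem:select} with $\tau_{V'}$ and $r/4$, and set $r'=2^{-k}\varepsilon r$. We obtain
\[
Y'\geq Y+\tfrac r2|\nu|_T+c\|y\|_V+\dist(T,T')-C.
\]
With \eqref{eq:y}, this proves \eqref{eq:step}.

To start, let $V_1=v_Q$. Apply Lemma~\ref{lem:select} to $Q$, with $g$ constant and $\Pi$ satisfying \eqref{eq:state} for $(V_1,2^{-n-2})$. Here $K\lesssim\log N$. This gives a state with $r_1\leq2^{-n-2}$ and
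\[
Y_1\geq G(v_Q)-2^{-n}|\nu|_Q+\dist(Q,T_1)-C\log N.
\]
Take $n$ successors. Then apply the lemma once more to $T_{n+1}$, with $g$ constant and with $\Pi$ a cube whose side is a power of $2$ in $(r_{n+1}/8,r_{n+1}/4]$. Again $K\lesssim\log N$, and we obtain a cube $Q'$ of side $2^{-n'}$ with $n'\geq2n$.

Let $\mathcal L$ be the length of the path $Q,T_1,\dots,T_{n+1},Q'$. Adding the inequalities, we get
\[
G(v_{Q'})-2^{-n'}|\nu|_{Q'}\geq G(v_Q)-2^{-n}|\nu|_Q+\mathcal L+c_2R(N)\sum_{j=1}^n\frac{[\zeta]_{T_j}}{\sigma(T_j)}-C_2n.
\]
Take $D=2C_2+2+C_2/c_2$. If $\mathcal L\geq2C_2n$, the last three terms add up to at least $\mathcal L/2$. Otherwise $T_1,\dots,T_n$ is an $(n,D)$-chain, and \eqref{eq:noisy} gives the same conclusion. Finally, $\mathcal L\geq\dist(Q,Q')\geq(n'-n)\log2$.
\end{proof}

\section{Sample paths of critical sheets}

Put $n_j=2^j$. Given a noise $\xi$, let $\xi^{(j)}$ be its part with frequencies $2^{n_j}\leq|k|<2^{n_{j+1}}$ for $j\geq1$, and let $\xi^{(0)}$ be its part with frequencies $|k|<4$. These are smooth fields. The constant $D$ is that of Proposition~\ref{prop:obstruct}.

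\begin{Theorem}\label{thm:growth}
Let $d\geq2$ and $H_1+\dots+H_d=d-1$. There are constants $c,C>0$, depending only on $H$, such that almost surely, for all large $N$,
\[
cR(N)\leq\Lambda_N(W^H)\leq\|\pi_NW^H\|_*\leq CR(N).
\]
\end{Theorem}

\begin{proof}
Let $\xi$ be the noise of $W^H$. Apply Proposition~\ref{prop:construct} to a small multiple of $\xi^{(j)}/R(C_0n_j)$, with parameters $n_j$ and $C_0n_j$ and with $V=0$. By the Borel--Cantelli lemma, almost surely $\|\xi^{(j)}\|_*\lesssim R(n_j)$ for all large $j$.

Let $\xi'$ be the sum of the $\xi^{(j)}$ with $n_j\leq bN$, where $b$ is a constant. The numbers $R(n_j)$ grow geometrically, so $\|E_N\xi'\|_*\lesssim\|\xi'\|_*\lesssim R(N)$ for large $N$. For a cube $K\subset[0,1]^d$ we have $|\hat\ind_K(k)|^2\lesssim\prod_i\min(1,k_i^{-2})$. Hence $(\xi-\xi')(\ind_K)$ has standard deviation $O(2^{-bN\min H_i})$. For $b$ large, this gives $\E\|\pi_NW^H-E_N\xi'\|_\infty\lesssim2^{-N}$. The upper bound follows.

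For the lower bound, let $n=\lfloor\varepsilon N\rfloor$, with $\varepsilon$ small. By H\"older continuity, the multilinear interpolant of $W^H$ is almost surely within $2^{-cN}$ of $W^H$ for large $N$. For every cell $T\subset Q_0$ of an $(n,D)$-chain, we thus have
\[
[\pi_NW^H-\xi]_T\lesssim2^{-cN}e^{dDn}\leq e^{-n},\qquad\sigma(T)\gtrsim1.
\]
By Lemma~\ref{lem:low}, almost surely for large $N$, every $(n,D)$-chain in $Q_0$ satisfies
\[
\sum_j[\pi_NW^H]_{T_j}/\sigma(T_j)\geq cn.
\]
By Lemma~\ref{lem:rep}, $\zeta=\pi_NW^H/(C\Lambda_N(W^H))$ equals $\dive v+\nu$, with $|v|\leq1$ and $|\nu|(Q_0)\leq1$. Some open dyadic cube $Q$ of side $2^{-n}$ has $|\nu|_Q\leq1$. Choose $N'\asymp n$ so that $0\leq G_{N'}\leq n/4$. The conclusion of Proposition~\ref{prop:obstruct}, with parameter $N'$, is then impossible. So \eqref{eq:noisy} fails for some chain, which means that $\Lambda_N(W^H)\gtrsim R(N')\asymp R(N)$.
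\end{proof}

\begin{Theorem}\label{thm:criterion}
Let $d\geq2$ and $H_1+\dots+H_d=d-1$. Let $a\colon[1,\infty)\to(0,\infty)$ be nonincreasing, and put
\[
d\mu_a(k)=a(\log_2(2+|k|))^2\,d\mu(k),\qquad\Sigma=\sum_{n\geq1}\frac1{R^{-1}(1/a(n))}.
\]
Let $X$ be a Gaussian sheet with spectral measure $\lambda\lesssim\mu$.
\begin{itemize}
\item[(A)] If $\lambda\lesssim\mu_a$ and $\Sigma<\infty$, then $X$ is almost surely strongly chargeable.
\item[(B)] If $\lambda\gtrsim\mu_a$ and $\Sigma=\infty$, then $X$ is almost surely not chargeable.
\end{itemize}
\end{Theorem}

\begin{proof}
(A) Fix $\varepsilon>0$ and put $N_j=\min\{n_j^2,R^{-1}(c\varepsilon/a(n_j))\}$. This sequence is nondecreasing. Cauchy condensation gives $\sum_jn_j/N_j<\infty$. If $c$ is small, Proposition~\ref{prop:construct} applies to $\xi^{(j)}/\varepsilon$, with parameters $n_j$ and $N_j$, for all large $j$. Almost surely there is therefore a $j_0$ such that its conclusion holds for all $j\geq j_0$, and $C_0\sum_{j\geq j_0}n_j/N_j\leq1$.

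Let $j_0\leq j_1\leq j_2$. Starting from $V=0$, apply the proposition successively to the indices $j\in[j_1,j_2]$ in one residue class modulo $6$. The Lipschitz hypothesis is preserved, because $7n_j\leq n_{j+6}/5$. By Proposition~\ref{prop:F}(A), after step $j$ we have
\[
\sup F_{N_j}(V)/N_j\leq C_0\sum_{j_0\leq i\leq j}n_i/N_i.
\]
So the other hypothesis is preserved too, and the final field is bounded by $C$. Adding the six classes, we get
\[
\Big\|\sum_{j=j_1}^{j_2}\xi^{(j)}\Big\|_*\leq C\varepsilon.
\]
Let $\varepsilon\to0$ along a sequence. We see that $\sum_j\xi^{(j)}$ converges almost surely in $\|\cdot\|_*$, to a limit $\zeta$ in the closure of $L^d$. For each $x$, the series $\sum_j\xi^{(j)}(\ind_{[0,x]})$ also converges to $X_x$ in mean square. By continuity, almost surely $X_x=\zeta(\ind_{[0,x]})$ for all $x$. We conclude by \ref{e:charges}.

(B) By Lemma~\ref{lem:low}, almost surely for all large $n$, every $(n,D)$-chain satisfies
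\[
\sum_j[\xi]_{T_j}/\sigma(T_j)\geq c\,a(3Dn)\,n.
\]
Fix such a sample, and suppose that it is chargeable. By Lemma~\ref{lem:rep}, a positive multiple $\zeta$ of $\xi$ has the form $\dive v+\nu$ in $Q_0$, with $|v|\leq1$. For a large enough number $b$, put
\[
N(n)=\max\{n,R^{-1}(b/a(3Dn))\}.
\]
Then \eqref{eq:noisy} holds with $N=N(n)$ for all large $n$. The sequence $N(n)$ is nondecreasing. Cauchy condensation and $\Sigma=\infty$ give $\sum_n1/N(n)=\infty$.

We construct nested open cubes $Q_i$ of sides $2^{-l_i}$, $i\geq1$, starting with $l_1$ large. Put
\[
\Psi_i=G_\infty(v_{Q_i})-2^{-l_i}|\nu|_{Q_i}/N(l_i).
\]
If $N(l_i)\leq l_i^2$, let $Q_{i+1}$ be given by Proposition~\ref{prop:obstruct}. Then $l_{i+1}\geq2l_i$ and, by Proposition~\ref{prop:G},
\[
\Psi_{i+1}\geq\Psi_i+\frac13\sum_{l_i\leq n<l_{i+1}}\frac1{N(n)}-Cl_i^{-1/2}.
\]
If $N(l_i)>l_i^2$, let $l_{i+1}=l_i+1$. By the convexity of $G_\infty$, one of the $2^d$ subcubes of half the side gives $\Psi_{i+1}\geq\Psi_i$.

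The errors $Cl_i^{-1/2}$ are summable over the steps of the first kind. The steps of the second kind omit only terms $1/N(n)<n^{-2}$. Hence $\Psi_i\to\infty$, which is absurd since $\Psi_i\leq\sup G_\infty$.
\end{proof}

The criterion also covers sheets that have a product covariance, as $W^H$ does.

\begin{Corollary}
Let $H$ be critical, let $\beta_1,\dots,\beta_d\geq0$ and put $\beta=\sum\beta_i$. Suppose the spectral measure of $X$ is comparable to
\[
\log(2+|k|)^{-2\beta}\,d\mu(k)\qquad\text{or to}\qquad\prod_{i=1}^d\log(2+|k_i|)^{-2\beta_i}\,d\mu(k).
\]
Then $X$ is almost surely strongly chargeable if $\beta>\kappa$, and almost surely not chargeable if $\beta\leq\kappa$.
\end{Corollary}

\begin{proof}
For large $N$ we have $N^\kappa\lesssim R(N)\leq N^{\kappa+o(1)}$. So, for $a(n)=n^{-\beta}$, the series $\Sigma$ converges exactly when $\beta>\kappa$. This settles the first measure. The second dominates the first, which gives its negative assertion.

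Let $\beta>\kappa$. The two measures are comparable on bounded sets, and wherever all $|k_i|\geq|k|^{1/2}$. What remains is covered by finitely many symmetric regions on which $|k_i|\leq|k|^{1/2}$ and $|k_j|\asymp|k|$, for some $i\neq j$. On such a region $\mu\lesssim|k|^{-\varepsilon}\mu'$, where $\mu'$ is the critical measure obtained by replacing $\alpha_i,\alpha_j$ with $\alpha_i-\varepsilon,\alpha_j+\varepsilon$. Thus $X$ is a finite sum of sheets to which Theorem~\ref{thm:criterion}(A) applies.
\end{proof}

\begin{Empty}[Remark on noncritical parameters]
Off the critical hyperplane, the order of $\|\pi_NW^H\|_*$ follows from the tools of \cite{BD}. Put $s=d-1-\sum H_i$. If $s<0$, the sequence $\pi_NW^H$ converges. If $s>0$, then almost surely $\|\pi_NW^H\|_*\asymp2^{sN}\sqrt N$ for large $N$.

Indeed, the largest standardized increment over the cubes of generation $n$ is almost surely of order $\sqrt n$ for large $n$. The upper estimate is a union bound. The lower one follows from Sudakov's bound and concentration, applied to one row of cubes. Now sum the bounds of \cite[Proposition 6.4]{BD} over the generations, and test against a single cube for the converse. Together with Theorem~\ref{thm:growth}, this gives the order of the partial sums for every $H\in(0,1)^d$.
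\end{Empty}

\end{document}
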